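\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lra}{\leftrightarrows}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde O}

\title{Tight Bounds for Stretch-3 Roundtrip All-Pairs Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The roundtrip distance between two vertices of a directed graph is the length of a shortest closed walk through both. Chechik and Lifshitz recently approximated all roundtrip distances with stretch $3$ in $\tO(n^2+\min\{m\sqrt n,\,m^{1/3}n^{5/3}\})$ time. We give a combinatorial algorithm with the same guarantee that runs in $\tO(n^2+nm^{2/3})$ expected time, for arbitrary nonnegative weights.

Under the combinatorial clique hypothesis, this bound is optimal at every density, even for unweighted graphs and for every stretch below $4$. Thus the near-quadratic time known for stretch $3$ in undirected graphs is out of reach of combinatorial algorithms. With fast matrix multiplication it can almost be attained: for weights in $[1,W]$ and any fixed $\eps>0$, we obtain stretch $3+\eps$ in $n^{2+o(1)}\log(nW)$ time.
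\end{abstract}

\section{Introduction}

All-Pairs Shortest Paths (APSP) in a graph with $n$ vertices, $m$ edges and nonnegative weights can be solved in $\tO(mn)$ time by Dijkstra's algorithm,\footnote{Polylogarithmic factors in $n$ are suppressed by $\tO(\cdot)$.} while writing the answer takes only $\Theta(n^2)$ time. A basic question is how much accuracy must be given up to close this gap. In undirected graphs, Cohen and Zwick~\cite{CZ01} showed that stretch $3$ suffices for $\tO(n^2)$ time. In directed graphs no finite stretch does, barring a breakthrough, because the estimates reveal the transitive closure and hence solve Boolean matrix multiplication (BMM)~\cite{FM71}.

\paragraph{Roundtrip Distances.}
Cowen and Wagner~\cite{CW00} proposed to measure $d(u\lra v)=d(u\to v)+d(v\to u)$ instead. Much of the undirected theory of spanners, routing and distance oracles extends to this metric~\cite{RTZ08,CLRS20,CL26b}. The fast algorithms closest to ours rest on a comparison between pivots found by Chechik and Lifshitz~\cite{CL21}. Harbuzova, Jin, Vassilevska Williams and Xu~\cite{HJVX24} used it to build a $3$-roundtrip spanner in $\tO(m\sqrt n)$ time.

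\paragraph{Approximating Roundtrip APSP.}
Chechik and Lifshitz~\cite{CL26} recently took up the all-pairs problem. Their main theorem gives stretch $3$ combinatorially in time
\begin{equation}\label{eq:old}
\tO\bigl(n^2+\min\{m\sqrt n,\ m^{1/3}n^{5/3}\}\bigr).
\end{equation}
They also obtain stretch $4$ in $\tO(n^{9/4})$ time and stretch $5$ in $\tO(n^2)$ time. For polynomially bounded weights and fixed $\eps$, fast matrix multiplication gives them stretch $3+\eps$ in $\tO(n^{2.037}+nm^{2/3})$ time.

The matrix multiplication exponents have lately dropped to $\omega\le9/4$~\cite{OAI26} and $\omega(1,1/2,1)=2$~\cite{Uzn26,ABZ26}. This turns the last bound into $n^{2+o(1)}+\tO(nm^{2/3})$. On dense graphs, the fastest way to get stretch $3+\eps$ is therefore still Zwick's $(1+\eps)$-approximation of all directed distances in $n^{\omega+o(1)}$ time~\cite{Zwi02}.

\paragraph{Lower Bounds.}
Stretch below $3$ is as hard as BMM~\cite{CL26}. To our knowledge, nothing beyond the output size was known for stretch $3$ itself. In particular, a roundtrip analogue of the Cohen--Zwick theorem had not been ruled out.

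\subsection{Our results}

We determine the combinatorial complexity of stretch $3$ at all densities, under a standard hypothesis. Table~\ref{tab} compares our bounds with the earlier ones.

Call a table $\delta$ a table of \emph{$(\alpha,\beta)$-estimates} if $\delta(v,u)\ge d(v\to u)$ for all ordered pairs, and
\[
\delta(v,u)\le\alpha\,d(v\to u)+\beta\,d(u\to v)
\]
whenever $d(v\lra u)$ is finite. Then $\delta(v,u)+\delta(u,v)$ approximates $d(v\lra u)$ with stretch $\alpha+\beta$. The algorithm behind~\eqref{eq:old} computes $(2,1)$-estimates, and so does ours.

\paragraph{A faster combinatorial algorithm.}

\begin{theorem}\label{th:main}
There is a Las Vegas combinatorial algorithm that computes $(2,1)$-estimates, and hence a $3$-approximation of all roundtrip distances, in any directed graph with nonnegative weights. Its expected running time is $\tO(n^2+nm^{2/3})$.
\end{theorem}

This is polynomially faster than~\eqref{eq:old} for $m=n^\mu$ with $3/2<\mu<2$. At $m=n^{7/4}$, for example, the exponent drops from $9/4$ to $13/6$. Outside this range, Theorem~\ref{th:lb} and the output size show that no polynomial improvement is possible for combinatorial algorithms.

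Like~\cite{CL26}, we run from every vertex a Dijkstra search that is truncated by pivots. The new point is that the search finds the few edges it needs without reading whole adjacency lists. For this we choose the pivots to form a \emph{stable committee}, a notion from voting theory~\cite{CJMW19,JMW20}. The faster search also helps at stretch $4$.

\begin{corollary}\label{cor:four}
A $4$-approximation of all roundtrip distances can be computed combinatorially in $\tO(n^{11/5})$ expected time.
\end{corollary}

\paragraph{A matching lower bound.}
The \emph{combinatorial clique hypothesis}~\cite{ABV15,LVW18} states that, for every integer $h\ge3$ and every $\eta>0$, no combinatorial algorithm detects an $h$-clique in an $N$-vertex graph in $O(N^{h-\eta})$ time, even with bounded error. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication.

\begin{theorem}\label{th:lb}
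Assume the combinatorial clique hypothesis, and fix $\mu\in[3/2,2]$ and $\eta>0$. No combinatorial algorithm solves either of the following problems in $O(n^{1+2\mu/3-\eta})$ time on unweighted directed graphs with $n$ vertices and at most $n^\mu$ edges:
\begin{enumerate}
\item approximating all roundtrip distances with a fixed stretch below $4$;
\item computing $(\alpha,\beta)$-estimates, for fixed $\alpha,\beta$ with $\alpha<3$ or $\beta<2$.
\end{enumerate}
\end{theorem}

Together with the results of~\cite{CL26}, this settles every guarantee of the form $(\alpha,\beta)$.

\begin{corollary}\label{cor:class}
Assume the combinatorial clique hypothesis. Fix $\mu\in[1,2]$, $\alpha\ge1$ and $\beta\ge0$. The optimal exponent of $n$ for computing $(\alpha,\beta)$-estimates combinatorially on graphs with at most $n^\mu$ edges is
\[
\begin{cases}
1+\mu&\text{if $\alpha<2$ or $\beta<1$},\\
2&\text{if $\alpha\ge3$ and $\beta\ge2$},\\
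\max\{2,\,1+2\mu/3\}&\text{otherwise}.
\end{cases}
\]
For roundtrip stretch $c$, it is $1+\mu$ if $1\le c<3$, it is $\max\{2,1+2\mu/3\}$ if $3\le c<4$, and it is $2$ if $c\ge5$.
\end{corollary}

\paragraph{Almost-quadratic time with matrix multiplication.}
The restriction to combinatorial algorithms in Theorem~\ref{th:lb} is necessary.

\begin{theorem}\label{th:fmm}
Fix $\eps>0$. For weights in $[1,W]$, a $(3+\eps)$-approximation of all roundtrip distances can be computed with high probability in $n^{2+o(1)}\log(nW)$ time.
\end{theorem}

Stretch $3-\eps$ in this time would give BMM in $n^{2+o(1)}$ time~\cite[Theorem~1.5]{CL26}. Two questions remain open. We do not know whether the $\eps$ can be removed from Theorem~\ref{th:fmm}. For stretch in $[4,5)$, we only know that the combinatorial exponent on dense graphs lies between $2$ and $11/5$.

\begin{table}[t]
\centering\small
\caption{Roundtrip APSP. The algebraic row assumes polynomially bounded weights and uses the current matrix multiplication exponents. The new lower bound is conditional and applies to combinatorial algorithms.}
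\label{tab}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Stretch}&\textbf{Type}&\textbf{Previous}&\textbf{New}&\textbf{Reference}\\\hline\hline
$3$&Combinatorial&$\tO(n^2+\min\{m\sqrt n,m^{1/3}n^{5/3}\})$&$\tO(n^2+nm^{2/3})$&Thm.~\ref{th:main}\\\hline
$4$&Combinatorial&$\tO(n^{9/4})$&$\tO(n^{11/5})$&Cor.~\ref{cor:four}\\\hline
$3+\eps$&Algebraic&$n^{o(1)}\min\{n^2+nm^{2/3},n^\omega\}$&$n^{2+o(1)}$&Thm.~\ref{th:fmm}\\\hline\hline
$[3,4)$&Lower bound&$\Omega(n^2)$&$(nm^{2/3})^{1-o(1)}$&Thm.~\ref{th:lb}\\\hline
\end{tabular}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:prelim} recalls the pivot machinery. Section~\ref{sec:committee} constructs stable committees, and Section~\ref{sec:alg} uses them to prove Theorem~\ref{th:main}. The lower bounds are in Section~\ref{sec:lb}. Theorem~\ref{th:fmm} is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

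Let $G=(V,E,w)$ be a directed graph with nonnegative weights and without loops or parallel edges. We write $N(x)$ for the set of out-neighbors of $x$, and put $\Delta=\lceil\log_2n\rceil$. A \emph{$\pi$-sample} contains each vertex independently with probability $\pi$.

\paragraph{Two simplifications.}
Pairs in different strongly connected components may receive the estimate $\infty$, and the components can be processed separately. So we assume that $G$ is strongly connected and $m\ge n\ge2$.

Following~\cite{CLRS20}, we also assume that the maximum outdegree $D$ is $O(m/n)$. To achieve this, split the outgoing edges of each vertex into groups of at most $\lceil m/n\rceil$, and attach the groups to consecutive vertices of a zero-weight path that starts at this vertex. This adds at most $n$ vertices and edges, and preserves distances and strong connectivity.

\paragraph{Pivots and thresholds.}
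The rest of this section restates arguments from~\cite{CL21,HJVX24,CL26} in the form we need. Define
\[
f(x,y)=\tfrac12\bigl(d(x\to y)-d(y\to x)\bigr),\qquad
\theta_p(v,u)=d(v\to p)+f(p,u).
\]
Note that $f(x,y)=-f(y,x)$. Once the distances from and to $p$ are known, $\theta_p(v,u)$ and $f(p,u)$ can be evaluated in constant time for all $v,u$. For a set $P$ of \emph{pivots}, define the \emph{threshold} and the \emph{ball}
\[
\theta_P(v,u)=\min_{p\in P}\theta_p(v,u),\qquad
B_P(v)=\{u:\ d(v\to u)<\theta_P(v,u)\},
\]
where $\theta_\emptyset=\infty$. Adding pivots can only shrink the ball.

\begin{lemma}\label{lem:basic}
For all vertices $v,u,p,a,b$,
\begin{align}
d(v\to p)+d(p\to u)&\le2\theta_p(v,u)+d(u\to v),\label{eq:detour}\\
\theta_p(v,u)&\le d(v\to a)+\theta_p(a,b)+d(b\to u).\label{eq:lip}
\end{align}
Consequently, if $u\notin B_P(v)$, then some $p\in P$ satisfies $d(v\to p)+d(p\to u)\le2d(v\to u)+d(u\to v)$. If $u\in B_P(v)$, then every shortest path from $v$ to $u$ lies in $B_P(v)$.
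\end{lemma}

\begin{proof}
Inequality~\eqref{eq:detour} is a rearrangement of $d(u\to p)\le d(u\to v)+d(v\to p)$, and it gives the first consequence. For~\eqref{eq:lip}, use $d(v\to p)\le d(v\to a)+d(a\to p)$ and
\[
2f(p,u)-2f(p,b)=\bigl(d(p\to u)-d(p\to b)\bigr)+\bigl(d(b\to p)-d(u\to p)\bigr)\le2d(b\to u).
\]
Finally, let $x$ lie on a shortest path from $v$ to $u\in B_P(v)$. By~\eqref{eq:lip} with $a=v$ and $b=x$,
\[
d(v\to x)+d(x\to u)<\theta_P(v,u)\le\theta_P(v,x)+d(x\to u),
\]
so $x\in B_P(v)$.
\end{proof}

\paragraph{Halving.}
A relation ``$r$ removes $u$'' is \emph{total} if, of any two vertices, at least one removes the other, and every vertex removes itself.

\begin{lemma}\label{lem:halve}
Let $k\ge1$ and $U_0=V$. In round $i=1,\dots,\Delta$, fix a total relation on $U_{i-1}$, and then take an independent $1/k$-sample $R_i$. If $R_i\cap U_{i-1}=\emptyset$, let $U_i=U_{i-1}$. Otherwise choose $r_i\in R_i\cap U_{i-1}$ uniformly, and let $U_i$ consist of the vertices of $U_{i-1}$ that $r_i$ does not remove. Then $\E|U_\Delta|\le2k$.
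\end{lemma}

\begin{proof}
Condition on $U_{i-1}$ and on the relation, and let $z=|U_{i-1}|$. Given that $r_i$ exists, it is uniform in $U_{i-1}$ by symmetry. By totality it then removes at least $z/2$ vertices in expectation. Hence
\[
\E|U_i|\le\frac z2+\frac z2\Bigl(1-\frac1k\Bigr)^z\le\frac z2+\frac k2 .
\]
Iterating gives $\E|U_\Delta|\le n2^{-\Delta}+k\le2k$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $A_1,\dots,A_\Delta$ be independent $1/k$-samples, with known distances from and to their vertices. For any $v$, in $\tO(n)$ time one can choose a set $P\subseteq\bigcup_iA_i$ of at most $\Delta$ pivots with $\E|B_P(v)|\le2k$.
\end{lemma}

\begin{proof}
Say that $r$ removes $u$ if $d(v\to r)+f(r,u)\le d(v\to u)$. This relation is total because $f$ is antisymmetric. Apply Lemma~\ref{lem:halve} with the samples $A_i$, and let $P$ consist of the chosen vertices. Then $U_i$ is the ball defined by the pivots chosen in the first $i$ rounds. The process only needs to test membership in this ball for sampled vertices $a$, and for these $d(v\to a)$ is known.
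\end{proof}

\section{Stable Committees of Pivots}\label{sec:committee}

Fix a source $v$. We regard a vertex $u$ as a \emph{voter} who ranks the \emph{candidates} $y\in V$ by $\theta_y(v,u)$, smaller values being better. For a set $P$ of pivots, let
\[
F_P(u)=\{y\in V:\ \theta_y(v,u)<\theta_P(v,u)\}
\]
be the set of candidates that $u$ prefers to every member of $P$. This set shrinks as $P$ grows.

Given a set $U$ of voters and an integer $g$, we want a committee $P$ of about $g$ pivots such that each candidate is preferred to $P$ by only about a $1/g$ fraction of $U$. Approximately stable committees of this kind always exist~\cite{CJMW19,JMW20}. Here, however, we know $\theta_y$ only for $O(n/k)$ sampled candidates $y$, and we must also control the candidates that we never see. The following procedure does this, with $O(k)$ exceptions per voter.

\subsection{Construction Overview}

Let $1\le k\le n$ and $L=\lceil\log_2(n/k)\rceil$. For $j=0,\dots,L$ put $\pi_j=2^{j-L}/k$, so that $\pi_0\le1/n$ and $\pi_L=1/k$. The procedure receives a nonempty set $U$ and a \emph{committee sample}. The latter consists of $\pi_j$-samples $S_j$, for $j=0,\dots,L$, that are independent of each other and of $U$. The expected size of $S=\bigcup_jS_j$ is at most $2n/k$. We assume that distances from and to $S$, and from and to one fixed vertex $s_0$, are known.

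\medskip
\noindent\textsc{Committee}$(U)$. Set $Q_{-1}=\{s_0\}$ and $X_0=V$. For $j=0,\dots,L$:
\begin{enumerate}
\item Set $Q_j=Q_{j-1}\cup(S_j\cap X_j)$.
\item If $j<L$, draw $g$ voters $u_1,\dots,u_g$ from $U$, uniformly and independently, and set
\[
X_{j+1}=X_j\cap\bigl(F_{Q_j}(u_1)\cup\dots\cup F_{Q_j}(u_g)\bigr).
\]
\end{enumerate}
Return $P=Q_L$.

\medskip
Only the sets $X_j\cap S$ are actually computed. The full sets $X_j$ serve the analysis.

\subsection{Analysis}

\begin{lemma}\label{lem:committee}
\textsc{Committee}$(U)$ takes $\tO(gn)$ time, and $\E|P|\le2+2gL$. Moreover, let $r$ be uniform in $U$ and independent of the procedure. Then for every fixed set $Y\subseteq V$,
\[
\E\,|Y\cap F_P(r)|\le k+L|Y|/g .
\]
\end{lemma}

\begin{proof}
For each of the $gL$ voters $u$, we evaluate $\theta_y(v,u)$ for all $y\in S\cup\{s_0\}$. This gives the running time.

Fix a voter $u$ and condition on $X_j$, which is independent of $S_j$. Sort $X_j$ by $\theta_y(v,u)$. Every vertex of $X_j\cap F_{Q_j}(u)$ precedes all vertices of $S_j\cap X_j$ in this order. The expected number of vertices before the first sampled one is at most $1/\pi_j$, so
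\begin{equation}\label{eq:prefix}
\E\,|X_j\cap F_{Q_j}(u)|\le1/\pi_j .
\end{equation}
The voters of step $j$ are independent of $X_j$ and $Q_j$. Hence $\E|X_{j+1}|\le g/\pi_j$, and
\[
\E|S_{j+1}\cap X_{j+1}|\le\pi_{j+1}\,g/\pi_j=2g .
\]
Since $\E|S_0|\le1$, the bound on $\E|P|$ follows.

By~\eqref{eq:prefix} with $j=L$, the expected size of $X_L\cap F_P(r)$ is at most $k$. It remains to count the vertices that were dropped along the way. Fix $y\in Y$ and $j<L$, and condition on $X_j$ and $Q_j$. Let $\phi$ be the fraction of voters $u\in U$ with $y\in F_{Q_j}(u)$. If $y\in X_j\setminus X_{j+1}$, then none of the $g$ voters of step $j$ is in this fraction. If $y\in F_P(r)$, then $y\in F_{Q_j}(r)$, so $r$ is in this fraction. These $g+1$ voters are independent, and therefore
\[
\Pr\bigl[y\in(X_j\setminus X_{j+1})\cap F_P(r)\bigr]\le\phi(1-\phi)^g\le1/g .
\]
Summing over $y\in Y$ and $j<L$ completes the proof.
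\end{proof}

\section{The Faster $3$-Approximation}\label{sec:alg}

By Lemma~\ref{lem:basic}, it suffices to compute exact distances from each source $v$ to its ball, since the pivots handle all other targets. With $\tO(n/k)$ sampled vertices, the ball has $O(k)$ vertices in expectation. But the ball is not known in advance, and a search that discovers it reads up to $D$ edges at each vertex. Chechik and Lifshitz~\cite{CL26} lower this cost by deleting edges, and then pay $n^2$ time for each sampled vertex that justifies deletions.

We delete no edges. Instead, we show that $\tO(k)$ edges per vertex are enough to read. The search needs the edges $(x,y)$ whose head gets a label below $\theta_P(v,y)$. This bound depends on both $v$ and $y$, so no single order of the edges of $x$ puts them first. We replace it by a few bounds of the form $\tau-f(y,r)$, where $r$ is a sampled vertex that we call a \emph{probe}. For each probe the edges can be sorted once, for all sources, and only a prefix of the list is read, as in Spira's algorithm~\cite{Spi73}. Halving shows that $\Delta$ probes cover almost all heads $y$, and stability shows that the prefixes are short.

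\subsection{Construction Overview}

Set $k=\lceil m^{1/3}\rceil$ and $g=\lceil D/k\rceil$.

\paragraph{Phase 1: Shared samples.}
For each $i=1,\dots,\Delta$, draw two $1/k$-samples $A_i$ and $R_i$ and a committee sample $\mathcal S_i$, all independently. Compute the distances from and to $s_0$ and every sampled vertex. For each $r\in\bigcup_iR_i$ and each $x\in V$, let $\Lambda(x,r)$ be the list of edges $(x,y)$ in increasing order of
\[
w(x,y)+f(y,r).
\]
Also build the weighted adjacency matrix of $G$. The remaining phases are run for each source $v$.

\paragraph{Phase 2: Pivots and probes.}
Choose a pivot set $P_0$ from the samples $A_i$ by Lemma~\ref{lem:ball}. Set $U_0=V$. For $i=1,\dots,\Delta$:
\begin{enumerate}
\item If $U_{i-1}=\emptyset$, set $P_i=U_i=\emptyset$ and skip this round. Otherwise compute $P_i=\textsc{Committee}(U_{i-1})$ using $\mathcal S_i$.
\item If $R_i\cap U_{i-1}=\emptyset$, set $U_i=U_{i-1}$; this round has no probe. Otherwise choose the probe $r_i\in R_i\cap U_{i-1}$ uniformly, and set
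\[
\tau_i=\theta_{P_i}(v,r_i),\qquad
U_i=\{y\in U_{i-1}:\ \theta_{P_i}(v,y)+f(y,r_i)>\tau_i\}.
\]
\end{enumerate}
Let $P=P_0\cup P_1\cup\dots\cup P_\Delta$, and compute $\theta_P(v,y)$ for all $y\in V$. The sets $U_i$ are stored explicitly.

\paragraph{Phase 3: The truncated search.}
Run Dijkstra's algorithm from $v$, with labels $\widehat d$ that start at $\widehat d(v)=0$ and at $\infty$ elsewhere. When a vertex $x$ is extracted, \emph{inspect} only the following edges:
\begin{itemize}
\item the edges $(x,y)$ with $y\in U_\Delta$, which are looked up in the adjacency matrix;
\item for each probe $r_i$, the prefix of $\Lambda(x,r_i)$ on which
\begin{equation}\label{eq:scan}
\widehat d(x)+w(x,y)+f(y,r_i)<\tau_i .
\end{equation}
\end{itemize}
Call $(x,y)$ \emph{useful} if $\widehat d(x)+w(x,y)<\theta_P(v,y)$. An inspected edge is relaxed if and only if it is useful. Finally, for every $u\in V$, output
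\[
\delta(v,u)=\min\Bigl\{\widehat d(u),\ \min_{p\in P}\bigl(d(v\to p)+d(p\to u)\bigr)\Bigr\}.
\]

\subsection{Analysis}

We first prove the stretch bound, which holds for all outcomes of the random choices.

\begin{lemma}\label{lem:stretch}
For all $v,u$ we have $d(v\to u)\le\delta(v,u)\le2d(v\to u)+d(u\to v)$.
\end{lemma}

\begin{proof}
Every estimate is the length of a walk, which gives the lower bound.

We claim that every useful edge $(x,y)$ leaving an extracted vertex is inspected. This is clear if $y\in U_\Delta$. Otherwise $y\in U_{i-1}\setminus U_i$ for some $i$. Since $P_i\subseteq P$,
\[
\widehat d(x)+w(x,y)+f(y,r_i)<\theta_{P_i}(v,y)+f(y,r_i)\le\tau_i ,
\]
so the edge satisfies~\eqref{eq:scan}.

If $u\notin B_P(v)$, the upper bound follows from Lemma~\ref{lem:basic}. If $u\in B_P(v)$, the same lemma shows that a shortest path $v=x_0,\dots,x_t=u$ lies in $B_P(v)$. We show by induction that each $x_j$ is extracted with label $d(v\to x_j)$. This holds for $j=0$. When $x_j$ is extracted with this label, the edge $(x_j,x_{j+1})$ is useful, and so it is relaxed. If $x_{j+1}$ is still unextracted, its label becomes $d(v\to x_{j+1})$. If it was extracted earlier, its label is at most $\widehat d(x_j)\le d(v\to x_{j+1})$, and hence is already exact. Thus $\delta(v,u)=d(v\to u)$.
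\end{proof}

Next we bound the cost of one search.

\begin{lemma}\label{lem:search}
For each source $v$, the search in Phase~3 takes $\tO(n+k^2)$ expected time.
\end{lemma}

\begin{proof}
An extracted vertex $x\ne v$ satisfies $d(v\to x)\le\widehat d(x)<\theta_P(v,x)\le\theta_{P_0}(v,x)$. So all extracted vertices lie in $B=B_{P_0}(v)\cup\{v\}$, and $\E|B|\le2k+1$ by Lemma~\ref{lem:ball}.

If an edge $(x,y)$ satisfies~\eqref{eq:scan}, then
\[
\theta_y(v,r_i)=d(v\to y)+f(y,r_i)\le\widehat d(x)+w(x,y)+f(y,r_i)<\theta_{P_i}(v,r_i).
\]
In other words, $y\in F_{P_i}(r_i)$. Apart from $O(n)$ time for initialization, the search therefore spends $O(\log n)$ time on each of at most
\[
\sum_{x\in B}Z_x\quad\text{operations, where}\quad
Z_x=1+|U_\Delta|+\sum_{i:\ r_i\text{ exists}}\bigl(1+|N(x)\cap F_{P_i}(r_i)|\bigr).
\]

The relation ``$r$ removes $y$ if $\theta_{P_i}(v,y)+f(y,r)\le\theta_{P_i}(v,r)$'' is total, because $f$ is antisymmetric. This relation and $U_{i-1}$ are independent of $R_i$. So Lemma~\ref{lem:halve} gives $\E|U_\Delta|\le2k$.

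Now condition on $U_{i-1}$ and on the event that $r_i$ exists. Then $r_i$ is uniform in $U_{i-1}$ and independent of the construction of $P_i$. Since $|N(x)|\le D\le gk$, Lemma~\ref{lem:committee} gives
\[
\E\,|N(x)\cap F_{P_i}(r_i)|\le(L+1)k .
\]
Hence $\E Z_x=O(k\log^2n)$ for each fixed $x$. The set $B$ depends only on the samples $A_i$ and the choice of $P_0$, and $Z_x$ does not depend on these. Therefore $\E\sum_{x\in B}Z_x=\E|B|\cdot O(k\log^2n)=\tO(k^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Correctness is Lemma~\ref{lem:stretch}. Phase~1 samples $\tO(n/k)$ vertices in expectation. Each requires two runs of Dijkstra's algorithm and at most one sorting of the edges, so this phase takes $\tO(n^2+mn/k)$ expected time.

For one source, Lemmas~\ref{lem:ball} and~\ref{lem:committee} show that the pivots are chosen in $\tO(gn)$ time and that $\E|P|=\tO(g)$. The thresholds, the sets $U_i$ and the final estimates thus take $\tO(gn)$ expected time. Add the cost from Lemma~\ref{lem:search} and sum over all sources. Since $g\le1+O(m/(nk))$, the total is
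\[
\tO\bigl(mn/k+gn^2+nk^2\bigr)=\tO\bigl(n^2+mn/k+nk^2\bigr)=\tO\bigl(n^2+nm^{2/3}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
We use~\cite[Lemma~4.1]{CL26}. For $\sigma\in[0,1]$, in $\tO(n^{2+\sigma})$ expected time, it computes a subgraph $H$ with $O(n^{2-\sigma})$ edges in expectation and upper bounds on all roundtrip distances. These bounds have stretch at most $4$ for every pair whose shortest roundtrip is not contained in $H$. Theorem~\ref{th:main}, applied to $H$, gives stretch $3$ for all other pairs. We return the smaller of the two values. By Jensen's inequality the expected time is $\tO(n^{2+\sigma}+n^{1+2(2-\sigma)/3})$, which is $\tO(n^{11/5})$ for $\sigma=1/5$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

The two main terms in our running time have different origins. The term $nk^2$ pays for searches in small dense subgraphs, and $mn/k$ pays for $n/k$ searches in the whole graph. To force both costs, we encode the \emph{same} clique instance twice: in the first form on the way from $v$ to $u$, and in the second form on the way back. If there is no clique, both ways require detours.

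We use the standard grouping of clique vertices~\cite{NP85} and a cyclically layered graph, as in~\cite{DV20,CL26}. Other reductions from cliques to cycle and distance problems appear in~\cite{LVW18,DJVW22}.

Let $\Gamma$ be an undirected graph on $N$ vertices. For cliques $I,J$ of $\Gamma$, write $I\sim J$ if they are disjoint and $I\cup J$ is a clique.

\subsection{Stretch below $4$}

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Choose positive integers $a,b$ with $b\le a\le2b$ such that
\[
\mu'=\frac{6b}{a+2b}\quad\text{satisfies}\quad\mu-\eta\le\mu'\le\mu .
\]
This is possible because $\mu'$ can be any rational number in $[3/2,2]$. We decide whether $\Gamma$ has a clique of size $h=a+6b$.

\paragraph{The graph.}
Below, $I$ ranges over the $a$-cliques of $\Gamma$, $J$ and $J'$ over the $2b$-cliques, and $K$ and $K'$ over the $3b$-cliques. The vertices form seven layers: $v_{I,J}$, $x_{I,J}$ and $u_{I,J}$ for all $I\sim J$, and $s_I$, $y_K$, $z_K$ and $t_I$. The edges are
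\[
\begin{array}{lll}
v_{I,J}\to x_{I,J'},&x_{I,J}\to u_{I,J'}&\text{if }J\sim J',\\[2pt]
u_{I,J}\to s_I,&t_I\to v_{I,J}&\text{always},\\[2pt]
s_I\to y_K,&z_K\to t_I&\text{if }I\sim K,\\[2pt]
y_K\to z_{K'}&&\text{if }K\sim K'.
\end{array}
\]
Let $\ell_1\ge2$ and $\ell_2\ge5$ be integer constants, to be fixed later. Replace each vertex $x_{I,J}$ by a directed path with $\ell_1-2$ edges, and each $s_I$ by a directed path with $\ell_2-5$ edges. Incoming edges enter the first vertex of the path, and outgoing edges leave the last.

Every edge leads to the next layer in cyclic order. It takes $\ell_1$ steps to get from the $v$-layer to the $u$-layer, and $\ell_2$ steps to get back. There are $O(N^{a+2b}+N^{3b})=O(N^{a+2b})$ vertices and $O(N^{a+4b}+N^{6b})=O(N^{6b})$ edges. A \emph{query pair} is a pair $(v,u)=(v_{I,J},u_{I,J'})$ with $J\sim J'$.

\paragraph{If $\Gamma$ has an $h$-clique.}
Let $I$ consist of $a$ of its vertices. Split the other $6b$ vertices once into three equal parts $J_1,J_2,J_3$, and once into two equal parts $K,K'$. Then $(v,u)=(v_{I,J_1},u_{I,J_3})$ is a query pair. The path through $x_{I,J_2}$ and the return path through $s_I,y_K,z_{K'},t_I$ show that
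\[
d(v\to u)\le\ell_1,\qquad d(u\to v)\le\ell_2 .
\]

\paragraph{If $\Gamma$ has no $h$-clique.}
There is no path $s_I\to y_K\to z_{K'}\to t_I$, as $I\cup K\cup K'$ would be an $h$-clique. Hence:
\begin{quote}
$(*)$ every walk of length $\ell_2$ from the $u$-layer to the $v$-layer changes the index $I$.
\end{quote}
In contrast, a walk of length $\ell_1$ from the $v$-layer to the $u$-layer keeps the index $I$.

Let $(v,u)=(v_{I,J},u_{I,J'})$ be a query pair. A walk from $v$ to $u$ has length $\ell_1+c(\ell_1+\ell_2)$ for an integer $c\ge0$. If $c=0$, it passes through some $x_{I,J''}$, and $I\cup J\cup J''\cup J'$ is an $h$-clique. If $c=1$, it changes the index exactly once by $(*)$, and so cannot end at $u$. Thus $c\ge2$. Also by $(*)$, no walk from $u$ to $v$ has length $\ell_2$. We conclude that
\[
d(v\to u)\ge3\ell_1+2\ell_2,\qquad d(u\to v)\ge\ell_1+2\ell_2 .
\]

\paragraph{Deciding the instance.}
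For the first problem take $\ell_1=2$ and $\ell_2=5$. Either some query pair has roundtrip distance at most $7$, or all have roundtrip distance at least $28$. Any stretch below $4$ separates the two cases.

For the second problem, since $\alpha<3$ or $\beta<2$, we can choose the constants so that $\alpha\ell_1+\beta\ell_2<3\ell_1+2\ell_2$. Then $\Gamma$ has an $h$-clique if and only if some query pair has $\delta(v,u)<3\ell_1+2\ell_2$.

Building the graph and reading the query pairs take $O(N^{6b})=O(N^{h-1})$ time. Add isolated vertices so that $n=\Theta(N^{a+2b})$ and the number of edges is at most $n^{\mu'}\le n^\mu$. The assumed algorithm then takes time
\[
O\bigl(n^{1+2\mu/3-\eta}\bigr)\le O\bigl(n^{1+2\mu'/3-\eta/3}\bigr)=O\bigl(N^{h-(a+2b)\eta/3}\bigr),
\]
which contradicts the hypothesis.
\end{proof}

\subsection{Stretch below $3$ at every density}

The last ingredient of Corollary~\ref{cor:class} is the reduction of~\cite[Section~6]{CL26}, with thin middle layers.

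\begin{lemma}\label{lem:mn}
Assume the combinatorial clique hypothesis, and fix $\mu\in(1,2]$ and $\eta>0$. On unweighted directed graphs with at most $n^\mu$ edges, no combinatorial $O(n^{1+\mu-\eta})$-time algorithm achieves a fixed roundtrip stretch below $3$, or computes $(\alpha,\beta)$-estimates with $\alpha<2$ or $\beta<1$.
\end{lemma}

\begin{proof}
Choose positive integers $b\le a$ with $\mu-\eta/2\le1+b/a\le\mu$, and let $h=2a+b$. Create vertices $v_I,u_I$ for every $a$-clique $I$, and $x_J,y_J$ for every $b$-clique $J$. Whenever $I\sim J$, add the edges $v_I\to x_J$, $x_J\to u_I$, $u_I\to y_J$ and $y_J\to v_I$. For constants $\ell_1,\ell_2\ge2$, replace each $x_J$ by a path with $\ell_1-2$ edges and each $y_J$ by a path with $\ell_2-2$ edges. The query pairs are $(v,u)=(v_I,u_{I'})$ with $I\sim I'$.

If $\Gamma$ has an $h$-clique, some query pair has $d(v\to u)\le\ell_1$ and $d(u\to v)\le\ell_2$. Otherwise, every query pair has $d(v\to u)\ge2\ell_1+\ell_2$ and $d(u\to v)\ge\ell_1+2\ell_2$. Stretch below $3$ separates these cases. So do $(\alpha,\beta)$-estimates, once we choose the constants with $\alpha\ell_1+\beta\ell_2<2\ell_1+\ell_2$.

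After padding, the graph has $n=\Theta(N^a)$ vertices and at most $n^\mu$ edges. The total time is $O(N^{2a}+N^{h-a\eta/2})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
The upper bounds are Dijkstra's algorithm from every vertex, Theorem~\ref{th:main}, and the computation of $(3,2)$-estimates in $\tO(n^2)$ expected time~\cite[Theorem~1.7]{CL26}. The lower bounds are Lemma~\ref{lem:mn}, Theorem~\ref{th:lb}, and the size of the output.
\end{proof}

\appendix
\section{Almost-Quadratic Time Using Fast Matrix Multiplication}\label{app}

The algebraic algorithm of~\cite{CL26} needs exact distances from and to its sampled vertices, and computing them is its bottleneck on dense graphs. We show that approximate distances suffice and can be obtained quickly. We use two external results.

\paragraph{Matrix multiplication.}
Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. It is symmetric in its three arguments. We use $\omega=\omega(1,1,1)\le9/4$~\cite{OAI26} and $\omega(1,1/2,1)=2$~\cite[Corollary~1.2]{Uzn26}. As usual, these bounds apply to Boolean products.

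\paragraph{DAG projections.}
Haeupler, Jiang and Saranurak~\cite[Theorem~1.1]{HJS26} prove the following, for a directed graph with polynomially bounded integer weights and any fixed $\eta>0$. A randomized algorithm builds, in $m^{1+o(1)}$ time, a DAG that consists of $n^{o(1)}$ copies of each vertex and of copies of edges. For all $s,t$, the least distance from a copy of $s$ to a copy of $t$ lies between $d(s\to t)$ and $(1+\eta)d(s\to t)$.

\subsection{Distances from $\sqrt n$ sources}

Multi-source problems have recently been related to rectangular matrix products in~\cite{KP26,SXY26}. We need only the following special statement, and make no priority claim for it. Its proof combines the usual recursion on a topological order~\cite{FM71} with rounding~\cite{Zwi02} and with the blocking method for extreme witnesses~\cite{CKL07}. For $K>0$, write $\bar d(x\to y)=\min\{d(x\to y),K\}$.

\begin{lemma}\label{lem:mssp}
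Fix $\eta\in(0,1)$. Given a directed graph with positive weights, a number $K>0$ and a set $S$ of $\tO(\sqrt n)$ vertices, one can approximate $\bar d(s\to x)$ and $\bar d(x\to s)$ within additive error $\eta K$, for all $s\in S$ and $x\in V$, in $n^{2+o(1)}$ time with high probability.
\end{lemma}

\begin{proof}
It suffices to treat distances from $S$, since we can reverse the graph, and to achieve error $O(\eta K)$. Delete the edges heavier than $K$, and round the other weights up to multiples of $\eta K/n$. In this unit the weights are integers of size $O(n)$. Build a DAG projection, and round its weights up to powers of $1+\eta$ in the same unit. There are now $O(\log n)$ distinct weights. These steps do not decrease any distance, and they increase distances below $K$ by $O(\eta K)$.

Pad the DAG to $\nu=n^{1+o(1)}$ vertices, where $\nu\ge n$ is a power of two, and sort it topologically. Set $\lambda(s,x)=0$ if $x$ is a copy of $s$, and $\lambda(s,x)=K$ otherwise. To process an interval of the order with more than one vertex, split it into halves $I_1,I_2$. Process $I_1$, relax all edges from $I_1$ to $I_2$ for all sources, and process $I_2$. Each edge is relaxed once, when the labels of its tail are final. We handle one edge weight at a time. So the task is to compute, for all $s\in S$ and $y\in I_2$, the least $\lambda(s,x)$ over the tails $x\in I_1$ of edges of that weight into $y$. Consider a depth of the recursion with $t$ intervals, each of size $\nu/t$.

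\emph{Case 1: $t\le\nu^{1/4}$.} Round the labels up to multiples of $\eta K/(t\log_2\nu)$, which leaves $\tO(t)$ possible values. Form a Boolean matrix with one row for each pair of a source and a value, marking the vertices of $I_1$ with that rounded label. Multiplying it by the adjacency matrix from $I_1$ to $I_2$ reveals the rounded minima.

Up to factors $\nu^{o(1)}$, this product has dimensions $(t\sqrt\nu)\times(\nu/t)\times(\nu/t)$. It is the tensor product of a $\sqrt z\times z\times z$ product, with $z=\nu/t^4$, and a square product of order $t^3$. Its cost is thus at most $\nu^{o(1)}z^2t^{27/4}=\nu^{2+o(1)}t^{-5/4}$. All $t$ intervals together cost $\nu^{2+o(1)}$.

\emph{Case 2: $t>\nu^{1/4}$.} Here we compute the minima exactly. For each source, sort $I_1$ by label and cut it into consecutive groups of $\lceil\sqrt\nu\,\rceil$ vertices, the last possibly smaller. A Boolean product with one row for each pair of a source and a group finds, for every $s$ and $y$, the first group that contains an in-neighbor of $y$. We then scan this group. The scans at this depth cost $O(|S|\nu\sqrt\nu)=\nu^{2+o(1)}$.

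If $t\ge\sqrt\nu$, there is one group per source and no product is needed. Otherwise each product has $\nu^{1+o(1)}/t$ rows, and all products together cost at most $\nu^{o(1)}\,t\,(\nu/t)^{9/4}\le\nu^{2+o(1)}$.

There are $\log_2\nu$ depths, so the total time is $n^{2+o(1)}$. A path in the DAG crosses from $I_1$ to $I_2$ at most once in each interval. The rounding in Case~1 therefore adds at most $\eta K/\log_2\nu$ to its length per depth, and at most $\eta K$ overall. The labels never exceed $K$, and never fall below the smaller of $K$ and the distance in the DAG. For each source and each vertex of $G$, we return the least label among its copies.
\end{proof}

\subsection{$(3+\eps)$-APSP}

\begin{proof}[Proof of Theorem~\ref{th:fmm}]
We may assume that $\eps\le1$, and that $\log W\le n$, since otherwise the exact algorithm is fast enough. We do not balance the degrees here. Put $\eta=\eps/48$ and $k=\lceil\sqrt n\,\rceil$. We run the following procedure for every power of two $K$ between $1$ and $16nW$, and keep the smallest estimate for each ordered pair.

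\paragraph{Sampling.}
The function $\bar d$ satisfies the triangle inequality. Define $\bar\theta$ and $\bar B$ from it as in Section~\ref{sec:prelim}. Inequalities~\eqref{eq:detour} and~\eqref{eq:lip} and the size bound of Lemma~\ref{lem:ball} hold for $\bar d$, with the same proofs. By Markov's inequality, $\Delta$ independent $1/k$-samples reduce a given ball to at most $4k$ vertices with probability at least $1/2$. Let $S$ be the union of $O(\Delta\log n)$ such samples, with a sufficiently large constant. With high probability, $|S|=\tO(\sqrt n)$ and $|\bar B_S(v)|\le4k$ for all $v$.

\paragraph{Two products.}
Let $\bar\delta(v,u)=\min_{s\in S}\{\bar d(v\to s)+\bar d(s\to u)\}$. We compute tables $\widetilde\delta$ and $\widetilde\theta$ with
\[
\bar\delta\le\widetilde\delta\le\bar\delta+\eta K,\qquad
\bar\theta_S-\eta K\le\widetilde\theta\le\bar\theta_S .
\]
Both $\bar\delta$ and $\bar\theta_S$ are min-plus products of an $n\times|S|$ matrix and an $|S|\times n$ matrix with entries in $[-K,K]$. Using Lemma~\ref{lem:mssp} and rounding, approximate every entry within $\eta K/4$ by one of a constant number of values. The min-plus product of the approximations then reduces to a constant number of Boolean products, which take $n^{2+o(1)}$ time. Its error is at most $\eta K/2$, so shifting it up or down by $\eta K/2$ gives the required tables.

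If $\widetilde\delta(v,u)<K$, we record it as an estimate for $(v,u)$. It is at least $\bar d(v\to u)$ and less than $K$, and therefore it is at least $d(v\to u)$.

\paragraph{Truncated searches.}
Let $H$ consist of the edges $(x,y)$ with $w(x,y)<\widetilde\theta(x,y)$. For such an edge, $y\in\bar B_S(x)$, so $H$ has outdegree at most $4k$. From each $v$, run Dijkstra's algorithm in $H$, accepting a label for $y\ne v$ only if it is below $\widetilde\theta(v,y)$. Record the labels as estimates. The search visits only $\bar B_S(v)\cup\{v\}$, so all searches together take $\tO(nk^2)=\tO(n^2)$ time. One value of $K$ thus costs $n^{2+o(1)}$.

\paragraph{Stretch.}
Let $u\ne v$ and $\rho=d(v\lra u)$, and consider the value of $K$ with $4\rho\le K<8\rho$. Fix a shortest path from $v$ to $u$. If the search from $v$ does not find $d(v\to u)$, then an edge of this path is missing from $H$, or the length of one of its prefixes is not accepted as a label. In both cases the path has a subpath from some $a$ to some $b$ with $\widetilde\theta(a,b)\le d(a\to b)$. Hence some $s\in S$ has $\bar\theta_s(a,b)\le d(a\to b)+\eta K$.

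By~\eqref{eq:lip}, $\bar\theta_s(v,u)\le d(v\to u)+\eta K$. By~\eqref{eq:detour},
\[
\widetilde\delta(v,u)\le2d(v\to u)+d(u\to v)+3\eta K .
\]
The right-hand side is at most $K/2+3\eta K<K$, so this estimate is recorded. The same bound trivially holds if the search finds the exact distance. Adding the estimates for $(v,u)$ and $(u,v)$ gives at most $3\rho+6\eta K\le(3+\eps)\rho$.
\end{proof}

\end{document}
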